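\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title{An $h$-principle for graph colouring complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the colouring complex $\Hom(G,K_n)$,
in a range of dimensions that grows linearly with the girth, for all
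graphs $G$ of maximal degree at most $n-2$, where $n\ge5$. In this range
it is the space of equivariant maps from $\Hom(K_2,G)$ to the
$(n-2)$-sphere. The bound on the degree and the rate of growth are best
possible.

With one more colour, we prove a gluing theorem for the colouring
complexes of arbitrary graphs. It extends the description to graphs of
higher dimension, such as large discrete tori.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-colourings of a graph $G$ are the vertices of a cell complex
$\Hom(G,K_n)$, whose higher cells record which recolourings can be
carried out simultaneously. Topological bounds on chromatic numbers,
from Lov\'asz' solution of Kneser's problem \cite{lovasz} to the theorem
of Babson and Kozlov on odd cycles \cite{bk2}, rest on information about
these spaces. Such information is scarce. The homotopy type is known
for forests and complete graphs \cite{bk1}, and the cohomology for
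cycles \cite{kozlov-cycles}. Schultz identified $\Hom(C_5,K_n)$ with a
Stiefel manifold \cite{c5}, and the limits of the spaces $\Hom(C_m,K_n)$
with free loop spaces and their twisted analogues \cite{loop}. For a
general graph of maximal degree $\Delta$, the main result is the theorem
of \v Cuki\'c and Kozlov that $\Hom(G,K_n)$ is $(n-\Delta-2)$-connected
\cite{ck}, with refinements by Engstr\"om \cite{engstrom} and Malen
\cite{malen}.

There is a natural candidate for what these spaces should be. The
complex $\Hom(K_2,K_n)$ is the sphere $\Sph^{n-2}$ with the antipodal
action, so every colouring of $G$ induces an equivariant map from
$\Hom(K_2,G)$ to this sphere. This is the observation behind Lov\'asz'
bound, and it extends to a continuous map
\[
\Phi\colon\Hom(G,K_n)\to\Map_{\Z_2}\bigl(\Hom(K_2,G),\Sph^{n-2}\bigr).
\]
The target belongs to ordinary homotopy theory. Our main result says
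that for graphs of large girth $\Phi$ loses nothing, as soon as there is
one colour more than a greedy colouring needs.

\begin{thm*}[\ref{thm:girth}]
Let $n\ge5$, $2\le\Delta\le n-2$ and $r\ge2$. If $G$ has no isolated
vertices, maximal degree at most $\Delta$, and girth at least $3r$, then
$\Phi$ is $\bigl(r(n-3)-2\Delta+3\bigr)$-connected.
\end{thm*}

In this range, then, the homotopy type of $\Hom(G,K_n)$ for connected
$G$ depends only on $n$, on the number $b$ of independent cycles of $G$,
and on whether $G$ is bipartite. For odd $n$, for instance, the rational
Betti numbers are the coefficients of $(1+t^{n-2})/(1-t^{n-3})^b$
(Corollary~\ref{cor:explicit}). For $\Delta\ge n-1$ the conclusion fails
already on path components, however large the girth. The leading term
$r(n-3)$ cannot be improved either (Examples~\ref{ex:frozen}
and~\ref{ex:cycle}).

Underlying this is a locality property which has nothing to do with
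girth. It says that colouring complexes can be glued like mapping spaces
when the overlap is wide.

\begin{thm*}[\ref{thm:glue}]
Let $G$ be any graph of maximal degree at most $\Delta$, where
$2\le\Delta\le n-3$, and let $S$, $T$ be sets of vertices at distance at
least $3r-2$, where $r\ge1$. If none of the four graphs below has an
isolated vertex, then the map from $\Hom(G,K_n)$ to the homotopy
pullback of
\[
\Hom(G-S,K_n)\to\Hom(G-S-T,K_n)\leftarrow\Hom(G-T,K_n)
\]
is $\bigl(r(n-\Delta-2)-1\bigr)$-connected.
\end{thm*}

From this we deduce that $\Phi$ is also highly connected for graphs of
bounded asymptotic dimension whose balls fold to an edge up to a large
radius (Theorem~\ref{thm:fold}). For example, if $n\ge7$, the complex of
$n$-colourings of a large square torus of even side length approximates
the space of all maps from $\Sph^1\times\Sph^1$ to $\Sph^{n-2}$. All
three theorems hold with $K_n$ replaced by any graph in which every
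$n-1$ vertices have a common neighbour, such as the Kneser graph of
$k$-subsets of a set with at least $nk$ elements. We prove them in this
generality.

The closest earlier results are Schultz' theorem on cycles \cite{loop}
and its extension by Dochtermann and Schultz \cite{ds}; see also
\cite{matsushita}. They allow arbitrary targets, and reach a mapping
space by subdividing the source further and further. We keep the source
fixed. A cubic graph of large girth is not a proper subdivision of any
graph, and the failure for $\Delta\ge n-1$ shows that the conclusion
then depends on the target. For cycles and complete targets, the
homological content of our main theorem can be compared with Kozlov's
calculation \cite{kozlov-cycles}.

The method is modelled on the use of multiple disjunction in the theory
of embeddings \cite{gw,gk}. In Section~\ref{sec:cuts} we show that a
colouring can be forced to violate edges in $k$ distant places only
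within a family of dimension proportional to $k$. This gives the gluing
theorem. In Section~\ref{sec:soft} we replace the constraint given by a
single edge with a homotopy-theoretic one, and show that this changes
nothing in low dimensions if the edge is surrounded by a large tree.
Section~\ref{sec:main} applies these two results to the map $\Phi$.

\section{Preliminaries}

Throughout we fix integers $n\ge5$ and $2\le\Delta\le n-2$, and a graph
$H$ in which every set of at most $n-1$ vertices has a common neighbour.
The main example is $H=K_n$. All graphs are finite and simple, and all
graphs other than $H$ have maximal degree at most $\Delta$.

\subsection{Graphs and graph complexes}
We write $\nu(A)$ for the set of common neighbours of a set $A$ of
vertices, and $\nu(v)$ for $\nu(\{v\})$. The cells of $\Hom(G,H)$ are
the functions $\varphi$ that assign to each $v\in V(G)$ a non-empty set
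$\varphi(v)\subset V(H)$, such that $\varphi(u)\subset\nu(\varphi(v))$
for every edge $uv$. Such a cell is a product of simplices, of dimension
$\sum_v(|\varphi(v)|-1)$. A point of it is a family $x=(x_v)$ of
probability vectors on $V(H)$.

Let $N$ be the neighbourhood complex of $H$, whose simplices are the
non-empty sets $A$ with $\nu(A)\ne\emptyset$. It contains the
$(n-2)$-skeleton of the simplex on $V(H)$, so it is $(n-3)$-connected.
Let $B=\Hom(K_2,H)$, with the involution $\tau$ exchanging the two
coordinates and the projections $p_1,p_2\colon B\to N$.

\begin{defn}
Let $X(G)\subset N^{V(G)}$ be the subcomplex of $\Hom(G,H)$ formed by
the cells all of whose values are simplices of $N$. Let
\[
M(G)=\Map_{\Z_2}(\Hom(K_2,G),B),
\]
and define $\Phi_G\colon X(G)\to M(G)$ by
$\Phi_G(x)(s,t)=\bigl(\sum_vs_vx_v,\sum_vt_vx_v\bigr)$.
\end{defn}

If $G$ has no isolated vertices, then $X(G)=\Hom(G,H)$. An isolated
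vertex contributes a factor $N$. Both $X$ and $M$ are contravariant
functors which take disjoint unions to products, and $\Phi$ is natural.
If $E$ is a set of edges, then $X(G)$ is a subcomplex of $X(G-E)$. A
cell $\varphi$ of $X(G-E)$ \emph{violates} an edge $uv\in E$ if
$\varphi(u)\not\subset\nu(\varphi(v))$.

\subsection{Homotopy theory}
A map is \emph{$k$-connected} if all its homotopy fibres are
$(k-1)$-connected. An \emph{equivalence} is a weak homotopy equivalence.
We use two standard facts. Three compatible $k$-connected maps induce a
$(k-1)$-connected map of homotopy pullbacks. If $g\circ f$ is
$k$-connected and $g$ is $(k+1)$-connected, then $f$ is $k$-connected.

An \emph{$r$-cube} is a functor $Y$ from the subsets of
$[r]=\{1,\dots,r\}$ to spaces. It is \emph{$k$-cartesian} if
$Y(\emptyset)\to\holim_{I\ne\emptyset}Y(I)$ is $k$-connected. It is
\emph{$k$-cocartesian} if the map from the homotopy colimit of the
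$Y(I)$ with $I\ne[r]$ to $Y([r])$ is $k$-connected. We will need the
generalised Blakers--Massey Theorem \cite[Thm.~2.5]{goodwillie}.

\begin{thm}\label{thm:bm}
Let $Y$ be an $r$-cube. Suppose that for each non-empty $I\subset[r]$
the restriction of $Y$ to the subsets of $I$ is $k(I)$-cocartesian,
where $k$ is monotone. Then $Y$ is $k$-cartesian, where $k$ is the
minimum of $1-r+\sum_\alpha k(I_\alpha)$ over all partitions
$\{I_\alpha\}$ of $[r]$ into non-empty sets.
\end{thm}

\subsection{Deleting a vertex}
The following lemma is a form of Csorba's reduction
\cite[Sec.~2.8]{csorba}, \cite[Sec.~3]{c5}.

\begin{lem}\label{lem:delete}
Let $v$ be a non-isolated vertex of $G$. The image of the projection
$X(G)\to X(G-v)$ is the subcomplex $Y$ of those $\psi$ for which
$\bigcup_{w\in\nu(v)}\psi(w)$ has a common neighbour. It contains all
cells of dimension at most $n-1-\deg v$. For every subcomplex $Z$ of
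$Y$, the projection from the preimage of $Z$ to $Z$ is an equivalence.
\end{lem}

\begin{proof}
Put $a(\psi)=\nu\bigl(\bigcup_{w\in\nu(v)}\psi(w)\bigr)$. The cells over
$\psi$ are the pairs $(\psi,A)$ with $\emptyset\ne A\subset a(\psi)$.
The union has at most $\deg v+\dim\psi$ elements. This proves the first
two claims. For $\psi\in Z$, the poset of cells $(\psi',A)$ with
$\psi\le\psi'\in Z$ is contractible, since
$(\psi',A)\ge(\psi,A)\le(\psi,a(\psi))$. Quillen's fibre lemma
\cite{quillen} proves the last claim.
\end{proof}

By induction on the number of vertices one obtains the theorem of
\v Cuki\'c and Kozlov, as in \cite{malen}.

\begin{cor}\label{cor:ck}
$X(G)$ is $(n-\Delta-2)$-connected.\qed
\end{cor}

If $v$ is a leaf, then $Y=X(G-v)$, so the projection is an equivalence.
In particular $p_1$ and $p_2$ are equivalences. We also have $Y=X(G-v)$
if $\nu(v)\subset\nu(v')$ for another vertex $v'$. The deletion of $v$
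is then called a \emph{fold}.

\begin{cor}\label{cor:fold}
If a connected graph $G$ is reduced to an edge by a sequence of folds,
then $\Phi_G$ is an equivalence.
\end{cor}

\begin{proof}
For a fold, the inclusion $\Hom(K_2,G-v)\to\Hom(K_2,G)$ is a homotopy
equivalence \cite{kozlov-folds}. It is an equivariant one, since the
actions are free. So a fold induces equivalences on both $X$ and $M$.
Finally, $\Phi_{K_2}$ is the identity of $B$.
\end{proof}

\section{Cuts}\label{sec:cuts}

\subsection{Iterated mapping cones}
For a chain complex $C$ let $\low C$ be the least degree in which it has
non-zero homology, or $\infty$ if it is acyclic. Let $C$ now be a
functor that assigns chain complexes to subgraphs, with maps
$C(G)\to C(G-E)$. For a family $\bE=(E_1,\dots,E_k)$ of disjoint sets of
edges we put $E_I=\bigcup_{i\in I}E_i$. We write $C(G;\bE)$ for the
total complex of the cube $I\mapsto C(G-E_I)$, in which the term of $I$
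is shifted up by $k-|I|$. Thus $C(G;\bE,F)$ is the mapping cone of
$C(G;\bE)\to C(G-F;\bE)$.

\begin{lem}\label{lem:formal}
Let $E_1,\dots,E_k,F_1,\dots,F_s$ be disjoint sets of edges.
\begin{enumerate}
\item\label{it:expand} We have
\[
\low C(G;\bE)\ge\min_{J\subset[s]}
\Bigl(\low C\bigl(G-F_{[s]\setminus J};\bE,(F_j)_{j\in J}\bigr)-|J|\Bigr).
\]
\item\label{it:shift} If $C(G-E_I-F_J)$ is acyclic whenever
$J\ne\emptyset$, then
\[
\low C(G;\bE)=\low C(G;\bE,F_1,\dots,F_s)-s.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Both follow by induction on $s$ from the long exact sequence of a
mapping cone.
\end{proof}

\subsection{Multiple disjunction}

\begin{defn}
A \emph{system of cuts} in $G$ is a family $\bE=(E_1,\dots,E_k)$ of
disjoint sets of edges, together with a choice of an endpoint $\pi(f)$,
the \emph{pivot}, of each edge $f$ in these sets. We require that pivots
of edges from different sets have distance at least $3$. The
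\emph{weight} of the system is
\[
w(\bE)=\min_{f_1\in E_1,\dots,f_k\in E_k}\ \sum_{i=1}^k
\bigl(n-\max\{2,\deg\pi(f_i)\}\bigr).
\]
It is infinite if some $E_i$ is empty.
\end{defn}

Note that $w(\bE)\ge k(n-\Delta)$. A system of cuts restricts to one in
every subgraph, and its weight does not decrease.

\begin{lem}\label{lem:disj}
Let $\bE$ be a system of $k$ cuts in $G$. Put $A=X(G-E_{[k]})$ and
$A'=\bigcup_iX(G-E_{[k]\setminus\{i\}})$. Then $H_j(A,A')=0$ for
$j<w(\bE)$. Moreover, if $C(G)$ is the cellular chain complex of $X(G)$,
then $C(G;\bE)$ has the homology of the pair $(A,A')$.
\end{lem}

\begin{proof}
The relative chain complex of $(A,A')$ has as a basis the cells of $A$
that violate at least one edge of each $E_i$. Every other cell of $A$
contributes an acyclic cube of copies of $\Z$ to $C(G;\bE)$. This proves
the last claim.

Order each $E_i$. To a basis cell we assign the tuple
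$(f_1,\dots,f_k)$, where $f_i$ is the first edge of $E_i$ that it
violates. On passing to a face, no $f_i$ moves to an earlier position.
So the relative chain complex has a filtration with one quotient for
each tuple. Let $G'$ be obtained from $G$ by deleting, for each $i$, the
edges of $E_i$ that come after $f_i$. The quotient for the tuple is
spanned by the cells of $X(G'-\{f_1,\dots,f_k\})$ that violate all the
$f_i$. We take neighbourhoods in $G'$ from now on.

Write $f_i=u_iv_i$ with $u_i=\pi(f_i)$. The vertices $u_i$ are distinct
and pairwise non-adjacent, and their neighbourhoods are disjoint. We
filter once more, by the dimension of the restriction $\psi$ of a cell
to the vertices other than the $u_i$. The quotient belonging to a fixed
$\psi$ is the tensor product of the relative chain complexes of pairs
$(L_i,L_i')$, shifted up by $\dim\psi$. Here $L_i$ consists of the
simplices of $N$ contained in $\nu(\psi(w))$ for all
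$w\in\nu(u_i)\setminus\{v_i\}$, and $L_i'$ consists of those which are
also contained in $\nu(\psi(v_i))$.

If $u_i$ has degree $1$ in $G'$, then $L_i=N$ and $L_i'$ is a non-empty
simplex. The homology of this pair vanishes below degree $n-2$.
Otherwise $L_i$ is a simplex and $L'_i$ is a face of it, where both may
be empty. The pair is then acyclic unless $L_i'$ is empty. In that case
$\bigcup_{w\in\nu(u_i)}\psi(w)$ has no common neighbour, so it has at
least $n$ elements, and
\[
\sum_{w\in\nu(u_i)}(|\psi(w)|-1)\ge n-\deg u_i .
\]
These contributions to $\dim\psi$ come from disjoint sets of vertices.
By the K\"unneth formula, the quotient has no homology below degree
$\sum_i(n-\max\{2,\deg u_i\})$, which is at least $w(\bE)$.
\end{proof}

\subsection{Gluing}

\begin{thm}\label{thm:glue}
Let $n\ge\Delta+3$ and $r\ge1$, and let $S,T\subset V(G)$ have distance
at least $3r-2$. Then the map from $X(G)$ to the homotopy pullback of
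\[
X(G-S)\to X(G-S-T)\leftarrow X(G-T)
\]
is $\bigl(r(n-\Delta-2)-1\bigr)$-connected.
\end{thm}

\begin{proof}
For $i\in[r]$ let $E_i$ consist of the edges joining a vertex at
distance $3i-3$ from $S$ to a vertex at distance $3i-2$ from $S$. With
the latter vertices as pivots, this is a system of cuts.

Let $U$ be one of the four graphs in the statement, and consider the
cube $I\mapsto X(U-E_I)$. All its spaces are simply connected by
Corollary~\ref{cor:ck}. For $I\ne\emptyset$, the homotopy colimit over
the proper subsets of $I$ is the union of the corresponding
subcomplexes, which is simply connected by van Kampen's theorem. By
Lemma~\ref{lem:disj} and the relative Hurewicz theorem, the restriction
of the cube to the subsets of $I$ is $(|I|(n-\Delta)-1)$-cocartesian.
Theorem~\ref{thm:bm} now shows that
\[
X(U)\to L(U):=\holim_{I\ne\emptyset}X(U-E_I)
\]
is $k$-connected, where $k=r(n-\Delta-2)+1$.

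For $I\ne\emptyset$, the graph $G-E_I$ is a disjoint union of a graph
containing $S$ and a graph containing $T$. Since $X$ takes disjoint
unions to products, the four spaces $X(U-E_I)$ form a homotopy pullback
square. Hence so do the four spaces $L(U)$. The homotopy pullback in the
statement therefore has a $(k-1)$-connected map to $L(G)$. The composite
$X(G)\to L(G)$ is $k$-connected, so the map in the statement is
$(k-2)$-connected.
\end{proof}

\section{Soft edges}\label{sec:soft}

Theorem~\ref{thm:bm} gives no growing range when $n=\Delta+2$. To reach
this case, and to obtain the correct rate, we work with homology and
treat the fundamental group separately.

\subsection{Softening}
We replace the map $(p_1,p_2)\colon B\to N\times N$ by a fibration. Let
$\widetilde B$ be the space of triples $(b,\alpha,\beta)$, where
$b\in B$ and $\alpha$, $\beta$ are paths in $N$ ending at $p_1(b)$ and
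$p_2(b)$. The fibration $\widetilde B\to N\times N$ takes a triple to
$(\alpha(0),\beta(0))$. Since $p_1$ is an equivalence, the fibre is
equivalent to the loop space of $N$. As $n\ge5$, it is simply connected.

\begin{defn}
Orient the edges of $G$, and let $G'$ be a spanning subgraph. A point of
$X(G',G)$ consists of a point $x\in X(G')$ and, for each edge $(u,v)$ of
$G$ not in $G'$, a point of $\widetilde B$ over $(x_u,x_v)$. We call
these edges \emph{soft}.
\end{defn}

For an edge $e=(u,v)$ of $G'$ there is a map $X(G',G)\to X(G'-e,G)$,
which assigns to $e$ the point $(x_u,x_v)\in B$ with constant paths. We
say that it \emph{softens} $e$. For a fixed edge $e$ and any graph $G$
containing it, we put $P(G)=X(G-e,G)$. We let $D(G)$ be the mapping cone
of the map of singular chain complexes induced by $X(G)\to P(G)$.

\begin{lem}\label{lem:D}
Let $e=(u,v)$ be an edge of $G$.
\begin{enumerate}
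\item\label{it:leaf} If $z\notin\{u,v\}$ is a leaf, then $D(G)\to D(G-z)$
is an isomorphism on homology.
\item\label{it:bridge} If $u$ and $v$ lie in different components of
$G-e$, and one of these two components is a tree, then $D(G)$ is
acyclic.
\item\label{it:cuts} If $\bE$ is a system of cuts in $G$, none of which
contains $e$, then $\low D(G;\bE)\ge w(\bE)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:leaf} Deleting $z$ induces equivalences on $X(G)$ and on
$X(G-e)$. The second is compatible with the maps to $N\times N$, so it
induces an equivalence on $P(G)$.

\eqref{it:bridge} Suppose that the component of $u$ is a tree. By
\eqref{it:leaf} we may assume that it consists of $u$ alone. Then
$X(G)\to X(G-u)$ is an equivalence. Also $X(G-e)=N\times X(G-u)$, so
$P(G)\to X(G-u)$ is a pullback of the fibration $\widetilde B\to N$
given by $\beta(0)$. This fibration is an equivalence because $p_2$ is.
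Hence $X(G)\to P(G)$ is an equivalence.

\eqref{it:cuts} The spaces $P(G-E_I)$ are the restrictions of a single
fibration over the simply connected complex $N^{V(G)}$ to the
subcomplexes $X(G-e-E_I)$. Filter their singular chain complexes by the
preimages of the skeleta. This gives a Serre spectral sequence for the
total complex of the cube. Its first page is the total complex of the
cellular chain complexes of the $X(G-e-E_I)$, with constant coefficients
in the homology of the fibre. By Lemma~\ref{lem:disj} for $G-e$ and the
universal coefficient theorem, the total complex for $P$ has no homology
below degree $w(\bE)$. By Lemma~\ref{lem:disj} for $G$, the same holds
for $X$. The complex $D(G;\bE)$ is the mapping cone of a map between
these two total complexes.
\end{proof}

\subsection{The fundamental group}

\begin{lem}\label{lem:pi1}
If $G$ has girth at least $6$, then $X(G)$ is simply connected.
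\end{lem}

\begin{proof}
We use induction on the number of vertices. An isolated vertex
contributes the simply connected factor $N$. So let $v$ be a
non-isolated vertex, and let $Y\subset X(G-v)$ be as in
Lemma~\ref{lem:delete}. If $\deg v\le n-3$, then $Y$ contains the
$2$-skeleton of $X(G-v)$, and we are done. We may therefore assume that
$G$ is regular of degree $m=n-2\ge3$. Let $w_1,\dots,w_m$ be the
neighbours of $v$, and let $R$ be the set of vertices at distance at
least $2$ from $v$.

The complex $Y$ contains the $1$-skeleton of $X(G-v)$. So $\pi_1(Y)$ is
normally generated by the boundaries of the $2$-cells $\psi$ of $X(G-v)$
that are not in $Y$. For such a cell, $\bigcup_i\psi(w_i)$ has at least
$m+2$ elements, so $\psi$ is single-valued on $R$. Suppose that another
cell $\psi'$ of $X(G-v)$ arises from $\psi$ by changing the colour of
one vertex of $R$. Membership in $Y$ depends only on the values at the
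$w_i$. Hence $Y$ contains a cylinder between $\partial\psi$ and
$\partial\psi'$, and we may replace $\psi$ by $\psi'$.

For each $i$ in turn, choose two neighbours $y,y'\ne v$ of $w_i$, and
let $a$ be the colour of $y'$. Each neighbour $z\ne w_i$ of $y$ has
distance $3$ from $v$, so its $m$ neighbours lie in $R$. We change the
colour of $z$ to a common neighbour of $a$ and the colours of these $m$
vertices, which exists because $m+1=n-1$. These vertices $z$ are
pairwise non-adjacent. When all of them have been treated, we change the
colour of $y$ to $a$. This does not affect the vertices $y$, $y'$ chosen
for other indices. At the end, for every $i$, the set $S_i$ of colours
on $\nu(w_i)\setminus\{v\}$ has at most $m-2=n-4$ elements.

Let $Z$ be the subcomplex of $Y$ of the cells that agree with $\psi$ on
$R$. It contains $\partial\psi$, and it is equivalent to its preimage in
$X(G)$. Applying Lemma~\ref{lem:delete} to $w_1,\dots,w_m$ in turn, we
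see that this preimage is equivalent to the complex of all non-empty
$A\subset V(H)$ such that $\nu(A\cup S_i)\ne\emptyset$ for all $i$. This
complex contains every $A$ with $|A|\le3$, so it is simply connected.
Thus $\partial\psi$ is null-homotopic in $Y$.
\end{proof}

\subsection{An edge inside a tree}
The following estimate is the centre of the proof. Nested cuts around
$e$ alone would gain only $n-\Delta-1$ dimensions each. We first expand
$D(G)$ according to the branches of the surrounding tree that remain
attached to the rest of the graph. A pivot of high degree then forces
many such branches, and each of them makes up for the loss.

\begin{prop}\label{prop:edge}
Let $r\ge2$, let $G$ have girth at least $3r$, and let $e$ be an edge of
$G$. Then $X(G)\to P(G)$ is $\bigl(r(n-3)-2\Delta+3\bigr)$-connected.
\end{prop}

\begin{proof}
The spaces $X(G)$ and $X(G-e)$ are simply connected by
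Lemma~\ref{lem:pi1}. So is $P(G)$, which fibres over $X(G-e)$ with
simply connected fibre. By the relative Hurewicz theorem it suffices to
show that
\begin{equation}\label{eq:goal}
\low D(G)\ge r(n-3)-2\Delta+4=(r-2)(n-3)+2(n-\Delta-1).
\end{equation}

\emph{The tree.}
Write $e=(u,v)$. Let $o$ be the vertex $u$ if $r$ is odd, and the
midpoint of $e$ if $r$ is even. The \emph{height} of a vertex is its
distance from $o$, a half-integer in the second case. Put
$\rho=3(r-1)/2$. Since $2\rho+1<3r$, the vertices of height at most
$\rho$ induce a tree $T$. We call the two components of $T-e$ its
\emph{sides}. Two vertices at distance at least $3$ in $T$ have distance
at least $3$ in $G$, since otherwise there would be a cycle of length at
most $2\rho+2<3r$.

Call the vertices of height $\rho-1$ \emph{ports}. For a port $p$ let
$E_p$ be the set of edges from $p$ to vertices of height $\rho$, with
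the latter as pivots. These sets form a system of cuts. For a set $J$ of
ports put $\bE_J=(E_p)_{p\in J}$, and let $G_J$ be obtained from $G$ by
deleting the $E_p$ with $p\notin J$. By
Lemma~\ref{lem:formal}\eqref{it:expand}, it suffices to show for every
$J$ that $\low D(G_J;\bE_J)-|J|$ is at least the right-hand side of
\eqref{eq:goal}.

If one side contains no port from $J$, then
Lemma~\ref{lem:D}\eqref{it:bridge} applies to $G_J$ and to all graphs
obtained from it by deleting some of the $E_p$. Then $D(G_J;\bE_J)$ is
acyclic. So assume that $J$ meets both sides.

\emph{Pruning.}
Let $S$ be the smallest subtree of $T$ containing $J$. It contains $e$,
and its leaves are exactly the elements of $J$. The vertices of height
at most $\rho-1$ outside $S$ can be removed from $G_J$ by repeatedly
deleting a leaf, without touching the edges of $\bE_J$. Call the
resulting graph $G'$. By Lemma~\ref{lem:D}\eqref{it:leaf}, the complexes
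$D(G_J;\bE_J)$ and $D(G';\bE_J)$ have the same homology. All neighbours
in $G'$ of a vertex of $S\setminus J$ lie in $S$. Counting the leaves of
$S$ gives
\begin{equation}\label{eq:leaves}
\sum_{x\in S\setminus J}(\deg_{G'}x-2)=|J|-2,
\end{equation}
and all terms of this sum are non-negative.

\emph{Inner cuts.}
For each side and each positive $t\in\{\rho-3,\rho-6,\dots\}$, take the
set of edges of $S$ on that side which join a vertex of height $t$ to
one of height $t-1$. The pivots are the vertices of height $t$. If $r$
is even, this gives $r-2$ sets. If $r$ is odd, it gives $r-3$ sets, and
we add the set of all edges of $S$ at $u$ other than $e$, with pivot
$u$. In both cases we have sets $F_1,\dots,F_{r-2}$, none of which
contains $e$.

Together with $\bE_J$ they form a system of cuts in $G'$. Indeed, take
two pivots from different sets, at least one of them an $F_j$. Either
their heights differ by at least $3$, or they have the same height
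$t\ge3/2$ and lie on different sides, so that their distance in $T$ is
$2t\ge3$. The pivots of the $F_j$ lie in $S\setminus J$, and pivots of
different sets are distinct. By \eqref{eq:leaves}, the weight of the
system is therefore at least
\[
|J|(n-\Delta)+(r-2)(n-2)-(|J|-2).
\]

After the deletion of any one $F_j$, the edge $e$ is a bridge with a
tree on one side, and this remains so when further cuts are deleted. So
Lemma~\ref{lem:formal}\eqref{it:shift} applies, by
Lemma~\ref{lem:D}\eqref{it:bridge}. With
Lemma~\ref{lem:D}\eqref{it:cuts} we obtain
\begin{align*}
\low D(G';\bE_J)-|J|
&\ge|J|(n-\Delta)+(r-2)(n-2)-(|J|-2)-(r-2)-|J|\\
&=|J|(n-\Delta-2)+2+(r-2)(n-3).
\end{align*}
Since $|J|\ge2$ and $n\ge\Delta+2$, this is at least
$2(n-\Delta-1)+(r-2)(n-3)$.
\end{proof}

\section{\texorpdfstring{$\Hom(G,K_n)$}{Hom(G,Kn)} as a mapping space}
\label{sec:main}

\subsection{Graphs of large girth}
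We first identify the space in which all edges are soft. Let $G_0$ be
the graph with the vertices of $G$ and no edges. Let $\Gamma$ be the
graph $G\times K_2$, regarded as a free $\Z_2$-space. It has vertices
$(v,1)$ and $(v,2)$, and an edge from $(u,1)$ to $(v,2)$ whenever $u$
and $v$ are adjacent.

\begin{lem}\label{lem:allsoft}
Let $G$ have no isolated vertices and no $4$-cycles. Then $\Hom(K_2,G)$
is $\Z_2$-homotopy equivalent to $\Gamma$. There is an equivalence
$\Theta\colon M(G)\to X(G_0,G)$ such that $\Theta\circ\Phi_G$ is the map
that softens all edges.
\end{lem}

\begin{proof}
Let $L_v$ be the simplex $(\{v\},\nu(v))$ of $\Hom(K_2,G)$. Since there
are no $4$-cycles, this complex is the union of the simplices $L_v$ and
$\tau L_v$. Two of them meet only if they are $L_u$ and $\tau L_v$ for
adjacent $u$ and $v$, and then in the single vertex $(u,v)$. Define an
equivariant map $\Gamma\to\Hom(K_2,G)$ by sending $(v,1)$ to the
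barycentre of $L_v$, sending the midpoint of the edge from $(u,1)$ to
$(v,2)$ to $(u,v)$, and extending linearly on half-edges. Both spaces
consist of contractible pieces glued at corresponding points, so this is
a homotopy equivalence. It is an equivariant one, since the actions are
free. Hence it induces an equivalence $M(G)\to\Map_{\Z_2}(\Gamma,B)$.

An equivariant map $\Gamma\to B$ consists of a point $y_v\in B$ for each
vertex and, for each oriented edge $e=(u,v)$, a point $b_e\in B$ with
paths from $y_u$ to $b_e$ and from $y_v$ to $\tau b_e$. Apply $p_1$ to
the points $y_v$ and to the paths. Since $p_1\tau=p_2$, the result is a
point of $X(G_0,G)$. With $V=V(G)$ and $E=E(G)$, this is the map from
the homotopy pullback of $B^V\to B^{2|E|}\leftarrow B^E$ to that of
$N^V\to N^{2|E|}\leftarrow B^E$ induced by $p_1$. So it is an
equivalence. Let $\Theta$ be the composite of the two equivalences.

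Finally, $p_1\circ\Phi_G(x)$ is constant on $L_v$ with value $x_v$, and
$\Phi_G(x)(u,v)=(x_u,x_v)$. This identifies $\Theta\circ\Phi_G$.
\end{proof}

\begin{thm}\label{thm:girth}
Let $r\ge2$, and let $G$ have no isolated vertices and girth at least
$3r$. Then
\[
\Phi_G\colon\Hom(G,H)\to\Map_{\Z_2}\bigl(\Hom(K_2,G),\Hom(K_2,H)\bigr)
\]
is $c$-connected, where $c=r(n-3)-2\Delta+3$.
\end{thm}

\begin{proof}
Soften the edges of $G$ one at a time. Each step $X(G',G)\to X(G'-e,G)$
is the pullback of $X(G')\to P(G')$ along the fibration
$X(G'-e,G)\to P(G')$ that forgets the other soft edges. The subgraph
$G'$ has girth at least $3r$, so the step is $c$-connected by
Proposition~\ref{prop:edge}. A composite of $c$-connected maps is
$c$-connected, and Lemma~\ref{lem:allsoft} completes the proof.
\end{proof}

\begin{cor}\label{cor:explicit}
Let $G$ and $c$ be as in Theorem~\ref{thm:girth}, let $G$ be connected,
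and put $b=|E(G)|-|V(G)|+1$.
\begin{enumerate}
\item The $(c-1)$-st Postnikov section of $\Hom(G,K_n)$ is determined up
to equivalence by $n$, $b$, and whether $G$ is bipartite.
\item If $G$ is bipartite or $n$ is odd, then for $1\le j<c$
\[
\pi_j\Hom(G,K_n)\cong\pi_j(\Sph^{n-2})\oplus\pi_{j+1}(\Sph^{n-2})^b.
\]
\item If $n$ is odd, then the rational Betti numbers of $\Hom(G,K_n)$ in
degrees below $c$ are the coefficients of $(1+t^{n-2})/(1-t^{n-3})^b$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $B$ is $\Sph^{n-2}$ with the antipodal action \cite{bk1}, and
$M(G)\simeq\Map_{\Z_2}(\Gamma,\Sph^{n-2})$. The graph $G$ is homotopy
equivalent to a wedge $W$ of $b$ circles. The double cover $\Gamma\to G$
is trivial exactly if $G$ is bipartite. Any two epimorphisms from a free
group of rank $b$ to $\Z_2$ differ by an automorphism of the free group.
This gives the first claim.

The space $M(G)$ is equivalent to the space of points $x\in\Sph^{n-2}$
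together with $b$ paths from $x$ to $\pm x$, with signs prescribed by
the cover. If $G$ is bipartite, all signs are positive. If $n$ is odd,
the antipodal map is homotopic to the identity. In both cases
$M(G)\simeq\Map(W,\Sph^{n-2})$. Evaluation at the base point of $W$ is a
fibration with a section and with fibre $(\Omega\Sph^{n-2})^b$, which
gives the second claim. For odd $n$ the sphere is rationally a
$K(\mathbb Q,n-2)$, so the mapping space is rationally
$K(\mathbb Q,n-2)\times K(\mathbb Q,n-3)^b$. This gives the third.
\end{proof}

Two examples show that Theorem~\ref{thm:girth} is essentially sharp.

\begin{example}\label{ex:frozen}
The bound $\Delta\le n-2$ cannot be relaxed. Since free groups are
residually finite, $K_n$ has finite covers $G$ of arbitrarily large
girth. They are $(n-1)$-regular. The covering map is a colouring in
which every vertex sees all other colours, so it is an isolated point of
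$\Hom(G,K_n)$; such colourings are studied in \cite{bbp}. Permuting the
colours gives further isolated points, whereas
$\Map_{\Z_2}(\Gamma,\Sph^{n-2})$ is connected.
\end{example}

\begin{example}\label{ex:cycle}
For $G=C_{3r}$ and $H=K_n$ the theorem gives connectivity $r(n-3)-1$.
The rank of the homology of $\Hom(C_{3r},K_n)$ in degree $r(n-3)$ grows
exponentially with $n$ \cite{kozlov-cycles}. The mapping space fibres
over $\Sph^{n-2}$ with fibre $\Omega\Sph^{n-2}$, so its Betti numbers
are at most $2$. Hence for large $n$ the map $\Phi$ is not
$(r(n-3)+1)$-connected. Attaching leaves to the cycle raises the maximal
degree to any prescribed $\Delta$ without changing either space up to
equivalence.
\end{example}

\subsection{Graphs that fold locally}
If $G$ has $4$-cycles, then $\Hom(K_2,G)$ can have higher dimension, and
trees are replaced by graphs that fold to an edge. By a \emph{ball} in
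$G$ we mean the subgraph induced on the vertices within a given distance
of some vertex.

\begin{thm}\label{thm:fold}
Let $n\ge\Delta+3$ and $r,d\ge1$, and let $G$ have no isolated vertices.
Suppose that $V(G)=S_0\cup\dots\cup S_m$, and put
$T_i=\{x\colon\dist(x,S_i)\ge3r\}$. Assume that
\begin{enumerate}
\item\label{it:cover} any two vertices in the same component of some
$G-T_i$ have distance at most $d$ in $G$, and
\item every ball in $G$ whose radius lies between $1$ and $(m+2)d$ folds
to an edge.
\end{enumerate}
Then $\Phi_G$ is $\bigl(r(n-\Delta-2)-m-1\bigr)$-connected.
\end{thm}

\begin{proof}
Put $k=r(n-\Delta-2)-m-1$. We may assume $k\ge0$. Let $Q_i$ be the poset
of non-empty subsets of a two-element set, whose elements stand for
$S_i$ and $T_i$, and let $Q=Q_0\times\dots\times Q_m$. For $q\in Q$ let
$U_q$ be obtained from $G$ by deleting all the sets named in $q$.

A homotopy limit over $Q_i$ is a homotopy pullback. We apply
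Theorem~\ref{thm:glue} to $(S_0,T_0)$, then to $(S_1,T_1)$ in each of
the three resulting subgraphs, and so on. Each map obtained from the
theorem passes through at most $m$ homotopy pullbacks. Therefore
\[
X(G)\to\holim_{q\in Q}X(U_q)
\]
is $k$-connected. The corresponding map for $M$ is an equivalence.
Indeed, for an induced subgraph $U$, no cell of $\Hom(K_2,U)$ involves
vertices of both $S_i$ and $T_i$. So this complex is the union of
$\Hom(K_2,U-S_i)$ and $\Hom(K_2,U-T_i)$, whose intersection is
$\Hom(K_2,U-S_i-T_i)$.

Fix $y\in M(G)$. For a graph $U$ with a homomorphism to $G$, let $F(U)$
be the homotopy fibre of $\Phi_U$ over the image of $y$. By the above,
\begin{equation}\label{eq:fibres}
F(G)\to\holim_{q\in Q}F(U_q)
\end{equation}
is $k$-connected. We show that this map factors through a weakly
contractible space.

If $q$ names none of the $T_i$, then $U_q$ is empty. Otherwise $U_q$
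lies in some $G-T_i$, and \eqref{it:cover} applies to its components.
Let $|q|$ be the number of sets named in $q$, so that
$m+1\le|q|\le2m+2$. For each component $A$ of $U_q$ choose a vertex of
$A$, and let $\widehat A$ be the ball in $G$ of radius $(2m+3-|q|)d$
around it. Then $A\subset\widehat A$. If $q<q'$, then each component
$A'$ of $U_{q'}$ lies in a unique component $A$ of $U_q$. The two
centres have distance at most $d$ and the radii differ by at least $d$,
so $\widehat{A'}\subset\widehat A$. Hence the abstract disjoint unions
$W_q=\coprod_A\widehat A$ form a diagram of graphs, with natural
homomorphisms $U_q\to W_q\to G$.

By Corollary~\ref{cor:fold}, every $F(W_q)$ is weakly contractible. So
is their homotopy limit, through which \eqref{eq:fibres} factors. Thus
$F(G)$ is $(k-1)$-connected for every $y$, as required.
\end{proof}

A class of graphs has asymptotic dimension at most $m$ if for every $r$
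there is a $d$ such that all its members have a cover satisfying
\eqref{it:cover}. For instance, graphs excluding a fixed minor have
asymptotic dimension at most $2$ \cite{asdim}. For $n\ge\Delta+3$ and
graphs in any class of finite asymptotic dimension, the connectivity of
$\Phi_G$ therefore tends to infinity with the radius up to which balls
fold to an edge.

\begin{example}
Let $G$ be the square lattice on $(\Z/L\Z)^2$, where $L\ge302r$, and let
$n\ge7$. Divide $\Z/L\Z$ into an even number of consecutive arcs, each
with between $6r$ and $12r$ vertices. Sorting the products of two arcs
by the parities of their indices gives sets $S_0,\dots,S_3$ that satisfy
\eqref{it:cover} with $d=30r$. A ball of radius at most $150r$ is a ball
in $\Z^2$. It folds to an edge, by deleting vertices in order of
decreasing distance from the centre. Hence $\Phi_G$ is
$(r(n-6)-4)$-connected.

The complex $\Hom(K_2,G)$ consists of the simplices $L_v$ and $\tau L_v$
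from the proof of Lemma~\ref{lem:allsoft}, together with two squares for
each face of the lattice. So it is equivariantly equivalent to the
double cover of the torus that extends $\Gamma\to G$. For even $L$ this
cover is trivial, and we obtain an $(r(n-6)-4)$-connected map
\[
\Hom(G,K_n)\to\Map(\Sph^1\times\Sph^1,\Sph^{n-2}).
\]
\end{example}

\begin{rem}
Theorem~\ref{thm:girth} needs no cover as in \eqref{it:cover}, and it
needs one colour less than Theorem~\ref{thm:fold}. Its proof uses that
every small connected subgraph folds, and not only the balls. We do not
know whether the cover can be dispensed with in Theorem~\ref{thm:fold},
or whether a version of that theorem holds for $n=\Delta+2$.
\end{rem}

\end{document}
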